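\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[only,llbracket,rrbracket]{stmaryrd}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathscr W}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\semi}[1]{\llbracket#1\rrbracket}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Locally periodic homogenization by splitting a gradient]
{Homogenization for locally periodic problems\\ by splitting a gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

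\begin{abstract}
Let $\A^\eps=-\Div A(x,x/\eps)\nabla$ act on a Lipschitz domain, with $A$ Lipschitz in the first variable and bounded and periodic in the second. We give a short proof of Senik's global and interior $L_p$-estimates for the resolvent of $\A^\eps$ and for its gradient, with the same hypotheses, corrector and rates. The proof rests on one elementary fact. Every gradient is a sum of pieces, each supported in a cube of side $2\eps$, bounded by the gradient on that cube and, for cubes inside the domain, orthogonal to all $\eps$-periodic solenoidal fields of mean zero. It then suffices to freeze the slow variable on each cube.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a domain and let $A(x,y)$ be a coefficient that is periodic in $y$. Consider the equation
\[
-\Div A(x,x/\eps)\nabla u_\eps-\mu u_\eps=f\quad\text{in }\Omega
\]
with Dirichlet, Neumann or mixed boundary conditions. In the classical elliptic setting, $u_\eps$ tends as $\eps\to0$ to the solution $u_0$ of an effective equation whose coefficient $A^0(x)$ does not oscillate \cite{BLP}. Error bounds that are uniform in $f$ originate with Birman and Suslina, who treated periodic operators on $\R^d$ (see \cite{BSu}). Problems on domains were then studied by Griso \cite{Gri04,Gri06}, Zhikov and Pastukhova \cite{ZhP}, Kenig, Lin and Shen \cite{KLS} and Suslina \cite{Su}, among others.

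Senik \cite{Se20} obtained such bounds for locally periodic systems in $L_p$, on possibly unbounded domains and for general boundary conditions. He assumes that the resolvents are uniformly bounded, that the solution of the cell problem is Lipschitz in $x$, and that $\nabla u_0$ has $L_p$-smoothness $s\in(0,1]$. With a suitable corrector $\mathcal K^\eps_\mu$, he proves that
\begin{equation}\label{intro1}
\norm{u_\eps-u_0-\eps\mathcal K^\eps_\mu f}_{W^1_p(\Omega)}\le C\eps^{s/p}\norm f_{L_p(\Omega)}.
\end{equation}
If the adjoint problem has the same properties, with exponents $p^+=p/(p-1)$ and $s^+\in(0,s]$, then
\begin{equation}\label{intro2}
\norm{u_\eps-u_0}_{L_p(\Omega)}\le C\eps^{s/p+s^+/p^+}\norm f_{L_p(\Omega)}.
\end{equation}
Given a Caccioppoli inequality, the better rate also holds in \eqref{intro1} away from the boundary. The purpose of this paper is to prove all these results in a simpler way.

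The main difficulty is to show that the flux defect
\[
\Phi=A(x,x/\eps)\nabla(u_0+\eps\mathcal K^\eps_\mu f)-A^0\nabla u_0,
\]
which is not small, becomes small when paired with a gradient. We know of three ways in which this has been done. The first writes the periodic part of the flux as the divergence of a skew-symmetric potential, the flux corrector, which is found from another periodic problem (see \cite{ZhP,She}). The second, due to Griso \cite[Theorems~2.3 and~3.4]{Gri04}, unfolds the test function and measures its failure to be periodic by lifting differences of traces from the faces of the cell. The third is that of \cite{Se20}, and is the only one we know to have been carried out in the present generality. It is based on a resolvent identity with twelve terms. The derivation commutes translations with the coefficient and with a cutoff, and uses a differentiation lemma proved by $L_p$-convergent Fourier series. The interior estimate requires a second, localized identity. The recent extension to piecewise uniformly continuous coefficients \cite{Se26}, which we do not treat, follows the same scheme.

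We use none of these devices. On a cube of side $2\eps$ in $\Omega$, freezing the slow variable turns $\Phi$ into a periodic solenoidal field of mean zero. Lemma~\ref{lem:split} splits the gradient of the test function into local pieces that are orthogonal to all such fields. The pieces are given by an explicit formula, and the only estimate involved is the Poincar\'e inequality on a box. Thus only the error of freezing remains, together with the cubes that meet the boundary. The outcome is a single inequality, Lemma~\ref{lem:res}, and the three theorems follow from it by three choices of test function.

The statements in Section~\ref{sec:main} are Senik's, and our contribution is Lemma~\ref{lem:split} and the proof built on it. Several ingredients are borrowed. Steklov smoothing and its basic bound come from \cite{ZhP}, and the locally periodic corrector from \cite{PT,Se20}. The duality step is Griso's \cite{Gri06}, and the estimate in the Appendix is standard (cf.\ \cite[Lemma~5.1]{PSu} and \cite[Lemma~A.1]{Se20}). Multilinear hat functions on the $\eps$-lattice appear in \cite{CDG,Gri04}, and Griso's Theorem~3.4 is the closest relative of Lemma~\ref{lem:split} that we know. Freezing $\nabla u_0$ on the patches of a partition of unity is used, along with flux correctors, by Fischer and Neukamm \cite{FN}. Localizing with hat functions and local means, and differentiating hat functions into edge functions, are familiar from finite element theory \cite{Car,FW}. No result of these papers is assumed below.

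\section{Notation}

The norms on $L_q(\Sigma)$ and $W^1_q(\Sigma)$ are written $\norm\cdot_{q,\Sigma}$ and $\norm\cdot_{1,q,\Sigma}$, for any number of components, and $\Sigma$ is omitted when it is $\R^d$. The $L_2$-pairing is $(\cdot,\cdot)_\Sigma$, and $\mathring W^1_q(\Sigma)$ is the closure of $C_c^\infty(\Sigma)$. We fix $p\in(1,\infty)$ and write $q^+$ for the exponent conjugate to $q$. The Sobolev exponent $p^*$ is $dp/(d-p)$ if $p<d$, any finite number not less than $p$ if $p=d$, and $\infty$ if $p>d$. The space $C^{0,1}$ consists of bounded Lipschitz functions.

For a function $u$ on $\Sigma$ and $r\in(0,1)$, put
\[
\omega_p(u;t)=\sup_{|h|\le t}\norm{u(\cdot+h)-u}_{p,\Sigma\cap(\Sigma-h)},\qquad
\semi u_{r,p,\Sigma}^p=\int_0^\infty t^{-1-rp}\omega_p(u;t)^p\,dt.
\]
For $s\in(0,1]$, the space $\Lambda^{1+s}_p(\Sigma)$ has the norm $\norm u_{1,p,\Sigma}+\sup_{t>0}t^{-s}\omega_p(\nabla u;t)$.

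Let $Q=[-1/2,1/2]^d$. We regard functions on $\T^d=\R^d/\Z^d$ as periodic functions on $\R^d$. If $U(x,y)$ is periodic in $y$, or depends on $y$ alone, then $U^\eps(x)=U(x,x/\eps)$. A field $F\in L_p(\T^d)^{d\times n}$ is \emph{solenoidal} if $(F,\nabla\phi)_Q=0$ for all $\phi\in W^1_{p^+}(\T^d)^n$.

The domain $\Omega$ may be unbounded and is \emph{uniformly weakly Lipschitz}, in the following sense. There are open sets $W_i$ of bounded overlap and bijections $\kappa_i$ of $W_i$ onto the unit ball $B$, with $\kappa_i$ and $\kappa_i^{-1}$ having a common Lipschitz constant $L$. Each $\kappa_i$ maps $W_i\cap\Omega$ onto $B\cap\{y_d>0\}$ and $W_i\cap\partial\Omega$ onto $B\cap\{y_d=0\}$. For some $\delta>0$, every ball of radius $\delta$ centered on $\partial\Omega$ lies in some $W_i$. We set
\[
(\partial\Omega)_t=\{x\in\R^d:\dist(x,\partial\Omega)<t\},\qquad
\Gamma=\Omega\cap(\partial\Omega)_{2\sqrt d\,\eps}.
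\]
We recall that, for $1<q<\infty$,
\begin{equation}\label{zero}
\zeta\in C^{0,1}(\bar\Omega),\quad\zeta|_{\partial\Omega}=0,\quad v\in W^1_q(\Omega)
\quad\Longrightarrow\quad\zeta v\in\mathring W^1_q(\Omega).
\end{equation}
Indeed, cutting $\zeta v$ off at distance $t$ from $\partial\Omega$ changes it in $W^1_q$ by at most $C\norm v_{1,q,\Omega\cap(\partial\Omega)_{2t}}$, which tends to $0$ with $t$.

The sign $\lesssim$ denotes an inequality up to a constant independent of $\eps$, of $f$, of the test function and of the cube under consideration.

\section{Original operator}

Let $A\in C^{0,1}(\bar\Omega;L_\infty(\T^d))$ take values in the linear maps of $\C^{d\times n}$. We choose a representative that is bounded and Lipschitz in $x$ uniformly in $y$, so $A^\eps$ is measurable and bounded. Fix $\mu\in\C$ and put
\[
a_\eps(u,v)=(A^\eps\nabla u,\nabla v)_\Omega-\mu(u,v)_\Omega,\qquad
u\in W^1_p(\Omega)^n,\quad v\in W^1_{p^+}(\Omega)^n.
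\]
The boundary conditions are encoded by closed subspaces $\W^1_p\subset W^1_p(\Omega)^n$ and $\W^1_{p^+}\subset W^1_{p^+}(\Omega)^n$, both containing $C_c^\infty(\Omega)^n$. The form $a_\eps$ defines an operator $\A^\eps_\mu\colon\W^1_p\to(\W^1_{p^+})^*$. Our first assumption is this.
\begin{itemize}
\item[(H1)] There is $\eps_\mu\in(0,1]$ such that the operators $\A^\eps_\mu$, $0<\eps\le\eps_\mu$, are isomorphisms with uniformly bounded inverses.
\end{itemize}
The adjoint operator is of the same kind, with $A^*$, $\bar\mu$, $p^+$ in place of $A$, $\mu$, $p$, and it inherits (H1). A superscript $+$ marks the objects and hypotheses of the adjoint problem.

\section{Effective operator}

The second assumption concerns the cell problem.
\begin{itemize}
\item[(H2)] There is $N\in C^{0,1}(\bar\Omega;W^1_p(\T^d))$, with values in the linear maps from $\C^{d\times n}$ to $\C^n$, such that $A(x,\cdot)(I+\nabla_yN(x,\cdot))\xi$ is solenoidal for all $x\in\Omega$ and $\xi\in\C^{d\times n}$.
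\end{itemize}
The effective coefficient
\begin{equation}\label{A0}
A^0(x)=\int_QA(x,y)\bigl(I+\nabla_yN(x,y)\bigr)\,dy
\end{equation}
is then bounded and Lipschitz. Define $\A^0_\mu$ in the same way as $\A^\eps_\mu$, with $A^0$ in place of $A^\eps$. The last assumption is one of regularity.
\begin{itemize}
\item[(H3)] For some $s\in(0,1]$, the operator $\A^0_\mu$ has an inverse that maps $L_p(\Omega)^n$ boundedly into $\W^1_p\cap\Lambda^{1+s}_p(\Omega)^n$.
\end{itemize}
Whenever (H3$^+$) is assumed, its exponent is $s^+\in(0,s]$. For $f\in L_p(\Omega)^n$ we write
\[
u_\eps=(\A^\eps_\mu)^{-1}f,\qquad u_0=(\A^0_\mu)^{-1}f.
\]

\section{Corrector}

We use the corrector of \cite[Section~5]{Se20}, written with $\nabla$ instead of $-i\nabla$. Its definition involves three fixed choices. The first is an extension operator $\mathcal E$ from $\Omega$ to $\R^d$ that is bounded in $W^1_p$ and in $\Lambda^{1+s}_p$. The second is an extension of $N$ to $C^{0,1}(\R^d;W^1_p(\T^d))$. The third is a mollifier $J_t=t^{-d}J(\cdot/t)$, where $0\le J\in C_c^\infty(B)$ and $\int J=1$. Put $g=\nabla\mathcal Eu_0$, and let $\eta=J_\eps*g$ if $s<1$ and $\eta=g$ if $s=1$. The corrector is
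\[
K=\mathcal K^\eps_\mu f=\mathcal S(N\eta),\qquad\text{where}\quad
\mathcal SU(x)=\int_QU(x+\eps z,x/\eps)\,dz .
\]

The map $(x,z)\mapsto(x+\eps z,x/\eps)$ from $\R^d\times Q$ to $\R^d\times\T^d$ preserves measure, as the substitution $x'=x+\eps z$ shows. So H\"older's inequality gives
\begin{equation}\label{steklov}
\norm{\mathcal SU}_{q,E}\le\norm U_{q,(E+\eps Q)\times Q},\qquad E\subset\R^d,\quad1\le q\le\infty.
\end{equation}
The rule $\eps\nabla\mathcal SU=\mathcal S(\eps\nabla_xU+\nabla_yU)$ is clear for smooth $U$, and \eqref{steklov} extends it to $U\in W^1_p(\R^d\times\T^d)$. By (H2), the functions $N$, $\nabla_xN$ and $\nabla_yN$ belong to $L_\infty(\R^d;L_p(Q))$. We check below that $\eta\in W^1_p(\R^d)$, and so
\begin{equation}\label{gradK}
\eps\nabla K=\mathcal S\bigl(\eps\nabla_x(N\eta)+(\nabla_yN)\eta\bigr),\qquad
\norm{\nabla_x(N\eta)}_{p,E\times Q}\lesssim\norm\eta_{1,p,E}.
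\end{equation}

\begin{lem}\label{lem:size}
Assume \textup{(H2)} and \textup{(H3)}. If $\norm f_{p,\Omega}\le1$, $\eps\le1$ and $q\in[p,p^*]$, then
\begin{gather}
\norm\eta_p\lesssim1,\qquad\norm{\eta-\nabla u_0}_{p,\Omega}+\eps\norm\eta_{1,p}\lesssim\eps^s,\label{eta}\\
\norm K_p+\eps\norm{\nabla K}_p+\eps^{1-s}\norm K_q\lesssim1,\label{Kglobal}\\
\norm{\nabla u_0}_{p,\Gamma}+\norm K_{p,\Gamma}+\eps\norm{\nabla K}_{p,\Gamma}\lesssim\eps^{s/p}.\label{Kstrip}
\end{gather}
\end{lem}

\begin{proof}
By (H3), $\norm g_p\lesssim1$ and $\omega_p(g;t)\lesssim t^s$. The functions $J_t*g-g$ and $t\nabla J_t*g$ are the integrals of $g(\cdot-th)-g$ against $J(h)$ and $\nabla J(h)$, respectively. Hence
\begin{equation}\label{moll}
\norm{J_t*g-g}_p+t\norm{\nabla J_t*g}_p\lesssim t^s.
\end{equation}
This gives \eqref{eta} for $s<1$. For $s=1$, the difference quotients of $g$ are bounded in $L_p$, so $\norm{\nabla g}_p\lesssim1$ and \eqref{eta} holds again.

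From \eqref{steklov}--\eqref{eta} we get
\[
\norm K_{p,E}+\eps\norm{\nabla K}_{p,E}\lesssim\norm\eta_{p,E+\eps Q}+\eps^s .
\]
Taking $E=\R^d$ bounds the first two terms in \eqref{Kglobal}. For the third, \eqref{steklov} and the Sobolev embedding on $\T^d$ and on $\R^d$ give $\norm K_q\lesssim\norm\eta_q\lesssim\norm\eta_{1,p}\lesssim\eps^{s-1}$. Taking $E=\Gamma$ and using \eqref{eta}, we reduce \eqref{Kstrip} to the bound
\begin{equation}\label{etastrip}
\norm\eta_{p,(\partial\Omega)_{3\sqrt d\,\eps}}^p\lesssim\eps\norm\eta_{1,p}\norm\eta_p^{p-1}\lesssim\eps^s,
\end{equation}
which follows from Lemma~\ref{lem:strip} and \eqref{eta}.
\end{proof}

\section{Main results}\label{sec:main}

The following statements are Theorem~6.1 to Corollary~6.6 of \cite{Se20}. In all of them, $0<\eps\le\eps_\mu$ and $f\in L_p(\Omega)^n$. The constants depend only on $d$, $n$, $\mu$, the exponents that occur, the domain $\Omega$ together with the choices fixed in Section~5, the $C^{0,1}$-norms of $A$ and $N$, and the constants in the hypotheses. They also depend on the $C^{0,1}$-norms of $N^+$ and $\chi'$ when these are involved.

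\begin{thm}\label{thm:1}
Assume \textup{(H1)--(H3)}, and let $q\in[p,p^*]$. Then
\[
\norm{u_\eps-u_0}_{q,\Omega}+\norm{u_\eps-u_0-\eps\mathcal K^\eps_\mu f}_{1,p,\Omega}\lesssim\eps^{s/p}\norm f_{p,\Omega}.
\]
\end{thm}

\begin{cor}\label{cor:1}
Under the same assumptions, for $r\in(0,1)$,
\[
\semi{u_\eps-u_0}_{r,p,\Omega}\lesssim\eps^{\min\{s/p,\,1-r\}}\norm f_{p,\Omega}.
\]
\end{cor}

Regularity of the adjoint problem improves the rate in $L_p$.

\begin{thm}\label{thm:2}
Assume \textup{(H1)--(H3)}, \textup{(H2$^+$)} and \textup{(H3$^+$)}, and put $\sigma=s/p+s^+/p^+$. Then
\[
\norm{u_\eps-u_0}_{p,\Omega}\lesssim\eps^\sigma\norm f_{p,\Omega}.
\]
\end{thm}

The same rate holds for the gradient in the interior.

\begin{thm}\label{thm:3}
In addition to the assumptions of Theorem~\textup{\ref{thm:2}}, let $\chi,\chi'\in C^{0,1}(\bar\Omega)$ satisfy $\supp\chi\subset\supp\chi'\subset\Omega$. Suppose that, uniformly in $\eps\le\eps_\mu$,
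\begin{equation}\label{cacc}
\norm{\nabla(\chi u)}_{p,\Omega}\lesssim\norm u_{p,\Omega}+\sup_{\norm v_{1,p^+,\Omega}\le1}|a_\eps(u,\bar\chi'v)|,\qquad u\in\W^1_p.
\end{equation}
Then
\[
\norm{\nabla\bigl(\chi(u_\eps-u_0-\eps\mathcal K^\eps_\mu f)\bigr)}_{p,\Omega}\lesssim\eps^\sigma\norm f_{p,\Omega}.
\]
\end{thm}

\begin{cor}\label{cor:2}
If, moreover, $\chi=1$ on a subdomain $\Sigma\subset\Omega$ and $r\in(0,1)$, then
\begin{align*}
\norm{\nabla(u_\eps-u_0-\eps\mathcal K^\eps_\mu f)}_{p,\Sigma}&\lesssim\eps^\sigma\norm f_{p,\Omega},\\
\semi{u_\eps-u_0}_{r,p,\Sigma}&\lesssim\eps^{\min\{\sigma,\,1-r\}}\norm f_{p,\Omega}.
\end{align*}
\end{cor}

\section{Proof of the main results}

For $k\in\Z^d$, let $x_k=\eps k$ and $Q_k=x_k+(-\eps,\eps)^d$. We call $Q_k$ an \emph{inner} cube if $Q_k\subset\Omega$. Any other cube satisfies $Q_k\cap\Omega\subset\Gamma$.

\subsection{Splitting of a gradient}

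\begin{lem}\label{lem:split}
For every $v\in W^1_{p^+}(\Omega)^n$ there are fields $\Psi_k$ on $\Omega$, $k\in\Z^d$, such that
\begin{itemize}
\item[(i)] $\Psi_k$ vanishes outside $Q_k$, and $\sum_k\Psi_k=\nabla v$;
\item[(ii)] $\norm{\Psi_k}_{p^+,\Omega}\lesssim\norm{\nabla v}_{p^+,Q_k\cap\Omega}$;
\item[(iii)] if $Q_k$ is inner, then $(F^\eps,\Psi_k)_\Omega=0$ for every solenoidal $F\in L_p(\T^d)^{d\times n}$ with $\int_QF=0$.
\end{itemize}
\end{lem}

For a Lipschitz partition of unity $\{\theta_k\}$ subordinate to the cubes, the fields $\nabla(\theta_kv)$ have properties (i) and (iii). They fail (ii) because of the term $v\nabla\theta_k$. For hat functions, we can subtract local means from $v$ in that term without losing (i) or (iii).

\begin{proof}
Let $\theta_k$ and $\psi_{k,j}$, $1\le j\le d$, be obtained by substituting $y=x/\eps-k$ into
\[
\prod_i(1-|y_i|)_+\qquad\text{and}\qquad\mathbf 1_{(0,1)}(y_j)\prod_{i\ne j}(1-|y_i|)_+ ,
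\]
respectively. Then $\theta_k$ vanishes outside $Q_k$, and $\psi_{k,j}$ vanishes outside the box $R_{k,j}=Q_k\cap Q_{k+e_j}$. Almost everywhere,
\begin{equation}\label{hat}
\sum_k\theta_k=\sum_k\psi_{k,j}=1,\qquad\eps\,\partial_j\theta_k=\psi_{k-e_j,j}-\psi_{k,j}.
\end{equation}
If $R_{k,j}\subset\Omega$, let $m_{k,j}$ be the mean of $v$ over $R_{k,j}$ and put $v_{k,j}=\eps^{-1}\psi_{k,j}(v-m_{k,j})$. Otherwise put $v_{k,j}=0$. Define the $j$th component of $\Psi_k$ by
\[
\Psi_{k,j}=\theta_k\,\partial_jv+v_{k-e_j,j}-v_{k,j}.
\]
Both $R_{k-e_j,j}$ and $R_{k,j}$ lie in $Q_k$. The sum over $k$ is locally finite and telescopes, which gives (i). The Poincar\'e inequality on these two boxes gives (ii).

If $Q_k$ is inner, both boxes lie in $\Omega$, and \eqref{hat} yields
\[
\Psi_{k,j}=\partial_j(\theta_kv)-\eps^{-1}\bigl(m_{k-e_j,j}\,\psi_{k-e_j,j}-m_{k,j}\,\psi_{k,j}\bigr).
\]
Extend $\theta_kv$ and $\Psi_k$ by zero, and sum their translates by $\eps\Z^d$. The function $\theta_kv\in W^1_{p^+}(\R^d)^n$ sums to a periodic $W^1_{p^+}$-function, and each $\psi$ sums to $1$ by \eqref{hat}. Therefore
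\[
\sum_{l\in\Z^d}\Psi_k(\eps(y+l))=\nabla\phi(y)+c
\]
for some $\phi\in W^1_{p^+}(\T^d)^n$ and some constant $c$. Hence $(F^\eps,\Psi_k)_\Omega=\eps^d(F,\nabla\phi+c)_Q=0$.
\end{proof}

\subsection{The residual}

From now on, $\norm f_{p,\Omega}\le1$ and $w=u_\eps-u_0-\eps K$.

\begin{lem}\label{lem:res}
Assume \textup{(H1)--(H3)}. Then, for all $v\in\W^1_{p^+}$,
\begin{equation}\label{res}
|a_\eps(w,v)|\lesssim\eps^s\norm v_{1,p^+,\Omega}+\eps^{s/p}\norm{\nabla v}_{p^+,\Gamma}.
\end{equation}
\end{lem}

\begin{proof}
The equations for $u_\eps$ and $u_0$ give
\[
a_\eps(w,v)=\eps\mu(K,v)_\Omega-(\Phi,\nabla v)_\Omega,\qquad
\Phi=A^\eps(\nabla u_0+\eps\nabla K)-A^0\nabla u_0 .
\]
By \eqref{Kglobal}, the first term is $\lesssim\eps\norm v_{p^+,\Omega}$. To estimate the second, we freeze the slow variable on each inner cube $Q_k$.

Let $\xi_k$ be the mean of $\eta$ over the doubled cube $Q_k^*=x_k+(-2\eps,2\eps)^d$, and put
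\[
P_k=\nabla_yN(x_k,\cdot)\xi_k,\qquad F_k=A(x_k,\cdot)(\xi_k+P_k)-A^0(x_k)\xi_k .
\]
The field $F_k$ is solenoidal by (H2) and has mean zero by \eqref{A0}. We claim that
\begin{equation}\label{freeze}
\norm{\Phi-F_k^\eps}_{p,Q_k}\lesssim\lambda_k,\qquad\text{where}\quad
\lambda_k=\norm{\eta-\nabla u_0}_{p,Q_k}+\eps\norm\eta_{1,p,Q_k^*}.
\end{equation}
By the Poincar\'e and H\"older inequalities,
\begin{equation}\label{xi}
\norm{\eta-\xi_k}_{p,Q_k^*}+\norm{\nabla u_0-\xi_k}_{p,Q_k}+\eps\norm{\xi_k}_{p,Q_k^*}\lesssim\lambda_k .
\end{equation}
Since $\mathcal SP_k=P_k^\eps$, formula \eqref{gradK} can be written as
\[
\eps\nabla K-P_k^\eps=\mathcal S\Bigl(\eps\nabla_x(N\eta)+(\nabla_yN)(\eta-\xi_k)+\nabla_y\bigl(N-N(x_k,\cdot)\bigr)\xi_k\Bigr).
\]
As $N$ is Lipschitz, \eqref{steklov}, \eqref{gradK} and \eqref{xi} show that $\norm{\eps\nabla K-P_k^\eps}_{p,Q_k}\lesssim\lambda_k$. Now
\begin{align*}
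\Phi-F_k^\eps={}&(A^\eps-A^0)(\nabla u_0-\xi_k)+A^\eps(\eps\nabla K-P_k^\eps)\\
&+\bigl(A^\eps-A(x_k,\cdot/\eps)\bigr)(\xi_k+P_k^\eps)-\bigl(A^0-A^0(x_k)\bigr)\xi_k .
\end{align*}
The terms in the first line have just been estimated. In the second line, both differences of coefficients are $O(\eps)$ on $Q_k$, and $\norm{P_k^\eps}_{p,Q_k}\lesssim\norm{\xi_k}_{p,Q_k}$ by periodicity. So \eqref{freeze} follows from \eqref{xi}.

By (i) and (iii) of Lemma~\ref{lem:split},
\[
(\Phi,\nabla v)_\Omega=\sum_{Q_k\subset\Omega}(\Phi-F_k^\eps,\Psi_k)_\Omega+\sum_{Q_k\not\subset\Omega}(\Phi,\Psi_k)_\Omega .
\]
We apply (ii), \eqref{freeze} and H\"older's inequality. The cubes have bounded overlap, so
\[
|(\Phi,\nabla v)_\Omega|\lesssim\Bigl(\sum_{Q_k\subset\Omega}\lambda_k^p\Bigr)^{1/p}\norm{\nabla v}_{p^+,\Omega}+\norm\Phi_{p,\Gamma}\norm{\nabla v}_{p^+,\Gamma}.
\]
Finally, $\sum\lambda_k^p\lesssim\eps^{sp}$ by \eqref{eta}, and $\norm\Phi_{p,\Gamma}\lesssim\eps^{s/p}$ by \eqref{Kstrip}.
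\end{proof}

\subsection{Proof of the theorems}

The function $w$ need not satisfy the boundary conditions. Put
\[
\rho=\bigl(1-\eps^{-1}\dist(\cdot,\partial\Omega)\bigr)_+,\qquad b=\eps\rho K .
\]
Then $w+b=u_\eps-u_0-\eps(1-\rho)K$ lies in $\W^1_p$, by \eqref{zero}. Both $b$ and $\nabla b$ vanish on $\Omega\setminus\Gamma$, and \eqref{Kglobal} and \eqref{Kstrip} give
\begin{equation}\label{b}
\norm b_{p,\Omega}\lesssim\eps,\qquad\norm{\nabla b}_{p,\Omega}\le\norm K_{p,\Gamma}+\eps\norm{\nabla K}_{p,\Gamma}\lesssim\eps^{s/p}.
\end{equation}
Consequently, \eqref{res} also holds with $w+b$ in place of $w$.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Take the supremum in \eqref{res} for $w+b$ over the unit ball of $\W^1_{p^+}$. By (H1), $\norm{w+b}_{1,p,\Omega}\lesssim\eps^{s/p}$, and then $\norm w_{1,p,\Omega}\lesssim\eps^{s/p}$ by \eqref{b}. The Sobolev embedding, applied to $\mathcal Ew$, and \eqref{Kglobal} give
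\[
\norm{u_\eps-u_0}_{q,\Omega}\lesssim\norm w_{1,p,\Omega}+\eps\norm K_q\lesssim\eps^{s/p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $\norm h_{p^+,\Omega}\le1$, and let $v\in\W^1_{p^+}$ solve the adjoint problem with right-hand side $h$. Then $\norm v_{1,p^+,\Omega}\lesssim1$. Write $v=w^++u_0^++\eps K^+$. Theorem~\ref{thm:1} and \eqref{Kstrip}, both for the adjoint problem, show that $\norm{\nabla v}_{p^+,\Gamma}\lesssim\eps^{s^+/p^+}$. So \eqref{res} for $w+b$ gives
\[
|(w+b,h)_\Omega|=|a_\eps(w+b,v)|\lesssim\eps^s+\eps^\sigma\lesssim\eps^\sigma,
\]
because $\sigma\le s$. Thus $\norm{w+b}_{p,\Omega}\lesssim\eps^\sigma$. The functions $b$ and $\eps K$ are $O(\eps)$ in $L_p$, so the same bound holds for $w$ and for $u_\eps-u_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
First, \eqref{cacc} extends to all $u\in W^1_p(\Omega)^n$. By density we may suppose that $u$ has bounded support, so that $\supp u\cap\supp\chi'$ is a compact subset of $\Omega$. Take $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ near this set. Then $\zeta u\in\W^1_p$ agrees with $u$ near $\supp\chi'$, and \eqref{cacc} for $\zeta u$ implies \eqref{cacc} for $u$.

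Now let $\norm v_{1,p^+,\Omega}\le1$. Since $\chi'$ is Lipschitz and vanishes on $\partial\Omega$, we have $\bar\chi'v\in\W^1_{p^+}$ by \eqref{zero}, and $|\chi'|\lesssim\eps$ on $\Gamma$. By Lemma~\ref{lem:strip},
\[
\norm{\nabla(\bar\chi'v)}_{p^+,\Gamma}\lesssim\eps+\norm v_{p^+,\Gamma}\lesssim\eps^{1/p^+}.
\]
So \eqref{res} gives $|a_\eps(w,\bar\chi'v)|\lesssim\eps^s+\eps^{s/p+1/p^+}\lesssim\eps^\sigma$. It remains to apply \eqref{cacc} to $w$ and to recall that $\norm w_{p,\Omega}\lesssim\eps^\sigma$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:1} and~\ref{cor:2}]
The first bound in Corollary~\ref{cor:2} is immediate from Theorem~\ref{thm:3}. For the others, let $u$ be the restriction to a domain $\Sigma$ of some $\tilde u\in W^1_p(\R^d)^n$. Then $\omega_p(u;t)\le\min\{2\norm u_{p,\Sigma},\,t\norm{\nabla\tilde u}_p\}$, and hence
\[
\semi u_{r,p,\Sigma}\lesssim\norm u_{p,\Sigma}^{1-r}\norm{\nabla\tilde u}_p^r .
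\]
For $\tilde u=\eps K$, the right-hand side is $\lesssim\eps^{1-r}$ by \eqref{Kglobal}. For $\tilde u=\mathcal Ew$ and $\Sigma=\Omega$, it is $\lesssim\eps^{s/p}$. For $\tilde u=\chi w$, extended by zero, and $\Sigma$ as in Corollary~\ref{cor:2}, it is $\lesssim\eps^\sigma$. Since $u_\eps-u_0=w+\eps K$, both corollaries follow.
\end{proof}

\begin{rem}
The power $\eps^{s/p}$ enters only through \eqref{etastrip}, and for $s<1$ it can be improved there. Let $2^{-m-1}<\eps\le2^{-m}$, and put $h_0=J_1*g$ and $h_i=(J_{2^{-i}}-J_{2^{1-i}})*g$ for $1\le i\le m$. By \eqref{moll},
\[
\Bigl\lVert\eta-\sum_{i=0}^mh_i\Bigr\rVert_p\lesssim\eps^s,\qquad\norm{h_i}_p\lesssim2^{-is},\qquad\norm{h_i}_{1,p}\lesssim2^{i(1-s)}.
\]
By Lemma~\ref{lem:strip}, the $L_p$-norm of $h_i$ on $(\partial\Omega)_{3\sqrt d\,\eps}$ is $\lesssim\eps^{1/p}2^{i(1/p-s)}$. Summing over $i$, we see that $\eps^{s/p}$ may be replaced in \eqref{Kstrip}, and therefore in Theorem~\ref{thm:1}, by $\eps^{\min\{s,1/p\}}$, with an extra factor $1+|\ln\eps|$ if $s=1/p$. For the mixed problems in \cite[Section~7]{Se20}, where $p=2$ and $s=1/2$, this gives $\eps^{1/2}(1+|\ln\eps|)$ instead of $\eps^{1/4}$.
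\end{rem}

\appendix

\section{An estimate near the boundary}

\begin{lem}\label{lem:strip}
Let $\Sigma$ be $\Omega$ or $\R^d$, and let $1<q<\infty$. Then, for all $t>0$ and $u\in W^1_q(\Sigma)$,
\[
\norm u_{q,\Sigma\cap(\partial\Omega)_t}^q\lesssim t\,\norm u_{1,q,\Sigma}\norm u_{q,\Sigma}^{q-1},
\]
with a constant depending only on $q$, $\Omega$ and the number of components.
\end{lem}

\begin{proof}
The case $t\ge\delta/2$ is trivial, so let $t<\delta/2$. The function $\phi=|u|^q$ satisfies $\norm\phi_{1,1,\Sigma}\lesssim\norm u_{1,q,\Sigma}\norm u_{q,\Sigma}^{q-1}$. The cutoffs
\[
\zeta_i=\bigl(\dist(\cdot,\R^d\setminus W_i)-\delta/4\bigr)_+
\]
are uniformly bounded, $1$-Lipschitz and compactly supported in $W_i$. If $x\in(\partial\Omega)_t$, choose $W_i$ containing the ball of radius $\delta$ about a boundary point nearest to $x$. Then $\zeta_i(x)\ge\delta/4$, and the last coordinate of $\kappa_i(x)$ is less than $Lt$ in modulus.

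The function $\phi_i=(\zeta_i\phi)\circ\kappa_i^{-1}$ belongs to $W^1_1$ on the ball or half-ball $\kappa_i(W_i\cap\Sigma)$ and vanishes near the unit sphere. On almost every line parallel to the $y_d$-axis, it is therefore bounded by the integral of $|\partial_d\phi_i|$ along that line. Changing variables and using the bounded overlap of the $W_i$, we obtain
\[
\int_{\Sigma\cap(\partial\Omega)_t}\phi\,dx\lesssim\sum_i\int_{|y_d|<Lt}\phi_i\,dy
\le2Lt\sum_i\int|\partial_d\phi_i|\,dy\lesssim t\,\norm\phi_{1,1,\Sigma}.\qedhere
\]
\end{proof}

\end{document}
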